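\documentclass[oneside,leqno,12pt]{article}
\usepackage{amssymb,amsmath,latexsym}

\def\C{\mathbb{C}}
\def\P{\mathbb{P}}
\def\Q{\mathbb{Q}}
\def\Z{\mathbb{Z}}
\def\cA{\mathcal{A}}
\def\cF{\mathcal{F}}
\def\cL{\mathcal{L}}
\def\cO{\mathcal{O}}
\def\cP{\mathcal{P}}
\def\cT{\mathcal{T}}
\def\gl{\mathfrak{l}}
\def\gh{\mathfrak{h}}
\def\gm{\mathfrak{m}}
\def\ga{\mathfrak{a}}
\def\bd{\mathbf{d}}
\def\bGr{\mathbf{Gr}}
\def\inj{\varinjlim}
\def\pf{\noindent{\bf Proof.} }
\def\epf{\hfill $\square$\medskip}

\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\Mat}{Mat}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\at}{at}
\DeclareMathOperator{\ad}{ad}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}

\title{Classification of ind--Grassmannians defined by Schur functors}
\author{Claude}
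\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We solve the isomorphism problem for direct limits of Grassmannians under embeddings given by
Schur functors of arbitrary degrees. When the functors have neither constant nor linear terms,
a complete invariant is the direct system of matrix monoids acting on the fibers of the
tautological bundles: the limit remembers this system and forgets the ambient vector spaces.
The same invariant applies to products of Grassmannians and, under an ampleness condition,
to embeddings which are not equivariant. As applications, we show that infinite dimensional
limits of projective spaces under arbitrary embeddings are classified by the isomorphism classes of
nonzero subgroups of $\Q$, and that simple limits of products of projective spaces are classified by
Elliott's dimension groups. We also classify the twisted limits of equivariant chains of ordinary,
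orthogonal and symplectic Grassmannians of bounded rank.

Key words (2020 MSC): Primary 14M15, Secondary 14M17, 14J60, 22E65.
\end{abstract}

\section*{Introduction}
Direct limits of flag varieties are the infinite dimensional counterparts of compact homogeneous
spaces, and one of the first questions about two such limits is whether they are isomorphic.
Dimitrov and Penkov \cite{DP} identified the spaces $G/P$, for splitting parabolic subgroups of
$SL(\infty)$, $SO(\infty)$ and $Sp(\infty)$, with ind--varieties of generalized flags, and used the
Picard group to tell some of them apart. In that setting the question has since been answered.
Penkov and Tikhomirov \cite{PT2} classified the limits of Grassmannians under embeddings of degree
one, see also \cite{PTs}. Fresse and Penkov \cite{FP2} proved that, up to duality and two exceptions,
an ind--variety of generalized flags determines its generalized flag.

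These results concern linear embeddings. For the general locally linear ind--groups of \cite{DPW}
the embeddings $G_n/P_n \subset G_{n+1}/P_{n+1}$ are usually not linear. Following Donin and Penkov
\cite{DoP}, one calls a limit of Grassmannians {\it twisted} if infinitely many of its embeddings have
degree greater than one. Vector bundles on twisted limits are studied in \cite{DoP} and \cite{PT1},
and homogeneous spaces of diagonal ind--groups in \cite{FP1}. As far as we know, the isomorphism
problem has been open even for twisted limits of projective spaces. The tools of the linear theory
are missing here: the Picard group of a twisted limit is zero, and there are no curves of minimal degree.

Our main result, Theorem \ref{th1}, classifies the limits of Grassmannians whose embeddings are obtained
by applying a direct sum of Schur functors to the tautological bundle. This class contains the
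ind--Grassmannians of $SL(\infty)$ from \cite{DP}, the twisted examples of \cite{DoP}, and all towers of Veronese or
Pl\"ucker embeddings. If $r_n$ is the rank of the $n$--th tautological bundle, the functors define
multiplicative polynomial maps
$$
\Mat(r_1) \to \Mat(r_2) \to \Mat(r_3) \to \ldots
$$
We call this direct system the structure monoid. After a change of exhaustion there are two cases.
In the first, the functors have neither constant nor linear terms, and {\it two limits are isomorphic if
and only if their structure monoids are isomorphic}. In particular, the ambient spaces, and the groups which
act on them, play no role. In the second case every functor has a linear term. The structure
monoid must then be supplemented by explicit inequalities involving the dimensions of the ambient spaces,
and duality has to be taken into account.

The first case extends to products of Grassmannians. If the tautological bundles pull back to ample
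bundles, it extends further to embeddings by incomplete linear systems and to isotropic Grassmannians.
This gives two applications. Theorem \ref{th2} shows that an infinite dimensional limit of projective
spaces, under completely arbitrary embeddings, is determined by a subgroup of $\Q$. Over $\C$ this
subgroup is $H_2(X, \Z)$, so two such limits are isomorphic as soon as they are homotopy equivalent.
More generally, simple limits of products of projective spaces are classified by the ordered groups by
which Elliott \cite{E} classified simple approximately finite dimensional $C^*$--algebras up to stable
isomorphism. Theorem \ref{th3} lists the twisted limits of all equivariant chains of classical
Grassmannians of bounded rank. Unlike in the linear case, the orthogonal and symplectic groups
produce nothing new.

We construct isomorphisms by the back--and--forth method of Glimm \cite{G}, Bratteli \cite{B} and
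Elliott \cite{E}, which is also used in \cite{PT2}. A uniqueness phenomenon of a similar kind, for
tensors, appears in \cite{HS}. The converse requires recovering the tautological bundles from the limit,
although in general they are not defined on it. For this we show that the bundles in question acquire a
connection on the Stiefel variety, and hence come from representations. The isomorphism
problem for arbitrary embeddings of Grassmannians remains open.

\medskip
\noindent
{\bf Conventions}
\newline
The ground field $k$ is algebraically closed of characteristic $0$. An embedding is a closed immersion.
Vector bundles have finite rank, and $h^0 = \dim H^0$. By $Gr(V; r)$, $0 < r < \dim V$, we denote the
Grassmannian of $r$--dimensional {\it quotients} of $V$. Its {\it rank} is $r$ and its {\it corank} is
$\dim V - r$. $\Mat(r)$ is the multiplicative monoid of $r \times r$ matrices. Homomorphisms of monoids
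are algebraic and preserve the identity.

\section{Preliminaries}
An {\it ind--variety} is the direct limit $X = \inj X_n$ of a chain of embeddings
$X_1 \subset X_2 \subset \ldots$ of algebraic varieties. A {\it morphism} $X \to X'$ is a map which
restricts on each $X_n$ to a morphism into some $X'_j$. Thus $X \cong X'$ if and only if there are
increasing sequences of indices and morphisms
\begin{equation} \label{zig}
X_{n_1} \to X'_{j_1} \to X_{n_2} \to X'_{j_2} \to \ldots
\end{equation}
such that the composition of any two consecutive arrows is the given inclusion.

A {\it multigrassmannian} is a product $Y = \prod_{i=1}^s Gr(V_i; r_i)$. We write $E_i$ for its
tautological quotient bundles and $c(Y)$ for the least corank of a factor, and we set
$$
M_Y = \prod \Mat(r_i), \qquad L_Y = \prod GL(r_i), \qquad G_Y = \prod SL(V_i).
$$
Let $W = \bigoplus \Hom(V_i, k^{r_i})$, and let $W^\circ \subset W$ be the set of tuples of surjections.
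The natural map $\pi : W^\circ \to Y$ is a principal $L_Y$--bundle. The complement of $W^\circ$ has
codimension $c(Y) + 1$, so
\begin{equation} \label{depth}
H^0(W^\circ, \cO) = k[W], \qquad H^q(W^\circ, \cO) = 0 \quad \text{for } 0 < q < c(Y).
\end{equation}
A finite dimensional $L_Y$--module $R$ defines an associated vector bundle $R(E)$ on $Y$. We call such bundles
{\it tensor bundles}. The module $k^{r_i}$ gives $E_i$, and the product $\delta$ of the $s$ determinants
gives a very ample line bundle $\cO(1)$. Since
$H^q(Y, R(E)) = (H^q(W^\circ, \cO) \otimes R)^{L_Y}$, tensor bundles have no $H^1$ when $c(Y) \geq 2$.
If $\gl$ is the Lie algebra of $L_Y$, the differential of $\pi$ descends to an exact sequence
\begin{equation} \label{euler}
0 \to \gl(E) \to \cA_Y \to T_Y \to 0, \qquad \cA_Y := W(E) = \bigoplus V_i^* \otimes E_i.
\end{equation}

The irreducible $L_Y$--modules $S_\lambda$ are indexed by tuples $\lambda = (\lambda^1, \ldots, \lambda^s)$,
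where $\lambda^i$ is a nonincreasing sequence of $r_i$ integers. The {\it degree} $|\lambda|$ is the sum of all
entries. We call the irreducible constituents of a module its {\it terms}. A module is {\it polynomial}
if it extends to $M_Y$, i.e. if its terms have only nonnegative entries. Its terms of degree $0$ and $1$ are then
called {\it constant} and {\it linear}. A module $R$ is {\it divisible by $\delta^a$} if
$R \otimes \delta^{-a}$ is polynomial.

We use the Bott--Borel--Weil theorem in the following form. If $S_\lambda$ is not polynomial, then
$H^0(Y, S_\lambda(E)) = 0$. If $S_\lambda$ is polynomial, then $S_\lambda(E)$ is globally generated, its higher
cohomology vanishes, and $H^0(Y, S_\lambda(E)) = \bigotimes S_{\lambda^i} V_i$. These $G_Y$--modules are
irreducible and pairwise nonisomorphic.

\begin{proposition} \label{van}
Let $Y$ be a multigrassmannian.
\newline
{\rm (i)} For every coherent sheaf $\cF$ on $Y$ there is an integer $a$ such that
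$H^1(Y, \cF \otimes R(E)) = 0$ for all modules $R$ divisible by $\delta^a$.
\newline
{\rm (ii)} If $c(Y) \geq 2$ and $F$ is a vector bundle on $Y$, then $\Hom(S_\lambda(E), F)$ and
$\Ext^1(S_\lambda(E), F)$ vanish when $|\lambda|$ is large.
\newline
{\rm (iii)} Let $Z$ be a multigrassmannian with $\dim Z < c(Y)$, and let $\theta : M_Z \to M_Y$ be a
homomorphism. If all terms of a polynomial $L_Y$--module $R$ have sufficiently large degree, then
$$
2 h^0(Z, (R \circ \theta)(E)) \leq h^0(Y, R(E)).
$$
\end{proposition}

\pf
(i) Take a left resolution of $\cF$ by direct sums of line bundles $\cO(-b)$. Let $a$ exceed every $b$ which
occurs in the first $\dim Y + 1$ members of the resolution. These members have no higher cohomology after tensoring
with $R(E)$, and (i) follows.

(ii) There is an exact sequence of vector bundles $0 \to F \to F_0 \to F' \to 0$ with $F' \subset F_1$,
where $F_0$ and $F_1$ are direct sums of line bundles $\cO(b)$. For large $|\lambda|$ the bundles
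$S_\lambda(E)^* \otimes F_0$ and $S_\lambda(E)^* \otimes F_1$ come from modules of negative degree, and so have no sections.
As $\Ext^1(S_\lambda(E), F_0) = 0$, this gives (ii).

(iii) On $Gr(V; r)$, Weyl's dimension formula gives, for polynomial $S_\lambda$,
$$
\frac{h^0(S_\lambda(E))}{\dim S_\lambda} = \prod_{i \leq r < j \leq \dim V} \Big(1 + \frac{\lambda_i}{j - i}\Big).
$$
Keeping only the factors with $i = 1$ for the lower bound, we find $\varepsilon = \varepsilon(Y) > 0$ such that
\begin{equation} \label{weyl}
(1 + \varepsilon |\lambda|)^{c(Y)} \leq \frac{h^0(Y, S_\lambda(E))}{\dim S_\lambda} \leq (1 + |\lambda|)^{\dim Y}.
\end{equation}
The terms of $S_\lambda \circ \theta$ have degree at most $e |\lambda|$, where $e$ depends only on $\theta$.
It remains to observe that $2(1 + e|\lambda|)^{\dim Z} \leq (1 + \varepsilon |\lambda|)^{c(Y)}$ for large $|\lambda|$.
\epf

For a vector bundle $F$ on $Y$ put $\overline{F} = H^0(W^\circ, \pi^* F)$. This is a $k[W]$--module with a
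compatible action of $L_Y$, graded by the action of the scalars. It is finitely generated because $F$ embeds in a
direct sum of line bundles $\cO(b)$. Let $\gm \subset k[W]$ be the ideal of the origin. If $F = R(E)$, then
$\overline{F} = R \otimes k[W]$, so $F$ determines $R = \overline{F}/\gm \overline{F}$. Conversely, assume that
$\overline{F}$ is free at the origin, and let $R$ be an $L_Y$--stable complement to $\gm \overline{F}$. The map
$R \otimes k[W] \to \overline{F}$ is surjective by the graded Nakayama lemma, and it is injective because
$\dim R = \rk F$. Hence {\it $F$ is a tensor bundle if and only if $\overline{F}$ is free at the origin}.
In particular, a direct summand of a tensor bundle is a tensor bundle.

Recall from \cite{A} that a principal bundle $\cP$ on a smooth variety $Y$ has an Atiyah class
$\at(\cP) \in \Ext^1(T_Y, \ad \cP)$. This class is compatible with pullbacks and with extensions of the structure
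group, and it vanishes exactly when $\cP$ has a connection. Part (i) of the next proposition is in the spirit of
the splitting criteria of Kempf \cite{K} and Luk--Yau \cite{LY} on projective space. Part (ii) uses an argument of
Jothilingam \cite{J}, see also \cite{HW}.

\begin{proposition} \label{crit} $\phantom{x}$
\newline
{\rm (i)} If $\at(F)$ maps to zero in $\Ext^1(\cA_Y, \End F)$, then $F$ is a tensor bundle.
\newline
{\rm (ii)} Let $c(Y) \geq 3$, and let $0 \to R_1(E) \to R_0(E) \to \cT \to 0$ be an exact sequence of vector bundles.
If $F_1$ and $F_2$ are nonzero vector bundles and $F_1 \otimes F_2$ is a direct summand of $\cT$, then $F_1$ or
$F_2$ is a tensor bundle.
\end{proposition}

\pf
(i) As $\pi^* \cA_Y = T_{W^\circ}$, the bundle $\pi^* F$ has a connection, not necessarily flat. So every constant
vector field $\partial$ on $W$ acts on $\overline{F}$, satisfying the Leibniz rule. Write $\overline{F}$ as the
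cokernel of a matrix $B$ over $k[W]$. The action of $\partial$ lifts to an operator $\partial + C$ which preserves the
column span of $B$. Hence $\partial B = BC' - CB$ for some matrices $C$ and $C'$. Therefore the ideal generated by
the minors of $B$ of a given size is stable under all $\partial$, and so equals $0$ or $k[W]$. Thus $B$ has
constant rank, and $\overline{F}$ is locally free.

(ii) By (\ref{depth}), $H^1(W^\circ, \pi^* \cT) = 0$ and $\overline{\cT}$ has projective dimension at most one.
The same holds for the summand $F_1 \otimes F_2$. Put $N = \overline{F_1^*}$. Then $N^* = \overline{F_1}$ and
$\Hom(N, \overline{F_2}) = \overline{F_1 \otimes F_2}$. Moreover $\Ext^1(N, \overline{F_2}) = 0$, since an extension
splits over $W^\circ$ and a retraction onto $\overline{F_2}$ over $W^\circ$ extends to $W$.

Pass to the local ring $O$ of the origin. Let $P_\bullet \to N$ be a free resolution, and let $Q$ be the cokernel of
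$P_1^* \to P_2^*$. The module $\Tor_1(Q, \overline{F_2})$ is a quotient of $\Ext^1(N, \overline{F_2})$, so it is zero.
By Auslander's rigidity theorem \cite{Au}, for finitely generated modules over a regular local ring containing a field,
the vanishing of $\Tor_1$ implies the vanishing of all higher $\Tor$'s. Consequently
$\Ext^1(N, O) \otimes \overline{F_2} = \Ext^1(N, \overline{F_2}) = 0$. So the sequence
$$
0 \to N^* \to P_0^* \to P_1^* \to P_2^* \to Q \to 0
$$
is exact, and it stays exact after tensoring with $\overline{F_2}$. It follows that
$\overline{F_1} \otimes \overline{F_2} = \overline{F_1 \otimes F_2}$ and that
$\Tor_i(\overline{F_1}, \overline{F_2}) = 0$ for $i > 0$. Tensoring minimal resolutions, we see that the projective
dimensions of $\overline{F_1}$ and $\overline{F_2}$ add up to at most one. Hence one of the two is free over $O$.
\epf

\section{Tensor chains: definition and first properties}
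Let $Y$ and $Y' = \prod Gr(V'_j; r'_j)$ be multigrassmannians. A homomorphism $\theta : M_Y \to M_{Y'}$ is a tuple
of polynomial $L_Y$--modules $\theta_j$ of dimensions $r'_j$. By its terms we mean the terms of the $\theta_j$. A morphism
$f : Y \to Y'$ {\it has type $\theta$} if $f^* E'_j \cong \theta_j(E)$ for all $j$. Equivalently, $f$ lifts to a
$\theta$--equivariant morphism $\tilde f : W^\circ \to W'^\circ$. The differential of $\tilde f$ then gives a map
$\cA_Y \to f^* \cA_{Y'}$ covering $df$. Types compose. A type is unique up to conjugation by $L_{Y'}$, because a
tensor bundle determines its module. If all $f^* E'_j$ are tensor bundles, then $f$ has a type, because these
bundles are globally generated.

We call $f$ a {\it Schur morphism} if it has a type and all maps $V'_j \to H^0(Y, f^* E'_j)$ are surjective.
We call $\theta$ {\it admissible} if
\begin{equation} \label{adm}
h^0(Y, \theta_j(E)) \leq \dim V'_j \quad \text{for all } j.
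\end{equation}

\begin{proposition} \label{schur} $\phantom{x}$
\newline
{\rm (i)} A Schur morphism $f : Y \to Y'$ of type $\theta$ exists if and only if $\theta$ is admissible. It is unique up to
the action of $G_{Y'}$.
\newline
{\rm (ii)} The morphism $f$ is equivariant for some homomorphism $G_Y \to G_{Y'}$. It is an embedding if and only if
$\theta$ is nontrivial on every factor of $M_Y$.
\newline
{\rm (iii)} The map $H^0(Y', R(E')) \to H^0(Y, f^* R(E'))$ is surjective for every polynomial module $R$. In particular, a
composition of Schur morphisms is a Schur morphism.
\end{proposition}

\pf
A Schur morphism is given by surjections $V'_j \to H^0(Y, \theta_j(E))$, and two surjections differ by an element of
$GL(V'_j)$. This proves (i). Split these surjections and let $G_Y$ act trivially on their kernels. Then $\tilde f$ is
equivariant. An equivariant morphism from $Y$ is a projection onto some of its factors followed by an embedding. It
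contracts a factor exactly when $f^* \cO(1)$ is trivial on that factor, i.e. when $\theta$ is trivial there. This proves (ii).

The image of the map in (iii) is a $G_Y$--submodule which generates the bundle
$f^* R(E') = \bigoplus S_\lambda(E) \otimes U_\lambda$, where the $U_\lambda$ are multiplicity spaces. Every submodule has the form
$\bigoplus H^0(S_\lambda(E)) \otimes U'_\lambda$ with $U'_\lambda \subset U_\lambda$, and it generates the bundle only if
$U'_\lambda = U_\lambda$ for all $\lambda$.
\epf

A {\it tensor chain} is a chain of multigrassmannians $X_1 \subset X_2 \subset \ldots$ whose embeddings have types
$\rho_n : M_n \to M_{n+1}$, where $M_n = M_{X_n}$. We write $\rho_{n,m}$ for the composition $M_n \to M_m$. The direct system
$M = (M_n, \rho_n)$ is the {\it structure monoid} of the chain. An {\it intertwining} of $M$ and $M'$ is a sequence of
homomorphisms
\begin{equation} \label{inter}
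M_{n_1} \to M'_{j_1} \to M_{n_2} \to M'_{j_2} \to \ldots,
\end{equation}
with increasing indices, in which the composition of any two consecutive arrows is the given transition map. We write
$M \cong M'$ if an intertwining exists. An intertwining is {\it admissible} if all its arrows are admissible.

A tensor chain is called
\begin{itemize}
\item[] a {\it Schur chain} if all its embeddings are Schur morphisms;
\item[] {\it purely twisted} if no $\rho_n$ has a constant or a linear term;
\item[] {\it ample} if it is purely twisted and all $\rho_n$ are divisible by $\delta$;
\item[] {\it split} if it is a Schur chain of Grassmannians, $c(X_n) \to \infty$, and every $\rho_n$ has a linear term;
\item[] {\it diagonal} if it is a Schur chain of Grassmannians and all terms of all $\rho_n$ are constant or linear.
\end{itemize}
In a purely twisted chain the matrix entries of $\rho_{n,m}$ vanish to order at least $2^{m-n}$ at zero, so all its terms have
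degree at least $2^{m-n}$. In an ample chain $\rho_{n,m}$ is therefore divisible by $\delta^a$ with $a = 2^{m-n-1}$.

On a Grassmannian let $K$ denote the kernel of $V \otimes \cO \to E$. The tangent bundle is $E \otimes K^*$, and $K^*$ is the
tautological bundle of the dual presentation $Gr(V^*; \dim V - r)$. In a diagonal chain
$V_{n+1} = V_n^{\oplus a} \oplus k^b \oplus k^c$, and the bundles $E_{n+1}$ and $K_{n+1}$ restrict to
$E_n^{\oplus a} \oplus \cO^b$ and $K_n^{\oplus a} \oplus \cO^c$. So the dual presentations again form a diagonal chain, the
{\it dual chain}.

By Proposition \ref{schur}, every system $(M_n, \rho_n)$ in which each $\rho_n$ is nontrivial on all factors is the structure
monoid of a Schur chain. The limit of a Schur chain is a homogeneous space $G/P$, where $G = \inj G_{X_n}$ and $P$ is a union of
parabolic subgroups. (The homomorphisms $G_{X_n} \to G$ have finite kernels, and their images make $G$ a locally linear ind--group.)

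\medskip
\noindent
{\bf Example 1.}

\noindent
(i) The ind--Grassmannians of $SL(\infty)$ in \cite{DP} are limits of diagonal chains with $\rho_n(g) = g \oplus 1^{b_n}$.

\noindent
(ii) For a nonzero partition $\lambda$ with at most $r$ parts, the map which sends a quotient $V \to Q$ to $S_\lambda V \to S_\lambda Q$ is a
Schur embedding of $Gr(V; r)$. Any chain of such embeddings with $|\lambda| \geq 2$ is purely twisted.

\noindent
(iii) Every morphism between products of projective spaces $Gr(V_i; 1)$ has a type, namely the monomial map given by its matrix of
multidegrees. A chain of such products is ample whenever all entries of these matrices are at least $2$.

\medskip
The next proposition reduces the study of Schur chains of Grassmannians to two cases.

\begin{proposition} \label{dich} $\phantom{x}$
\newline
{\rm (i)} In an ample chain, and in a purely twisted Schur chain, $c(X_n) \to \infty$.
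\newline
{\rm (ii)} An infinite dimensional limit of a Schur chain of Grassmannians is also the limit of a purely twisted Schur chain of
Grassmannians or of a split chain.
\end{proposition}

\pf
(i) For a Schur chain, apply the lower bound (\ref{weyl}) on $X_1$. In an ample chain $\dim X_n \to \infty$, since the degree of
$\cO_{X_m}(1)$ on $X_n$ is unbounded. Let $Gr(V; r)$ be a factor of $X_{n+1}$, with tautological bundle $E$. Then $E|_{X_n}$ is ample,
so $\P(E|_{X_n}) \to \P(V)$ is finite, and $\dim V - r \geq \dim X_n$.

(ii) We use the following branching rule: the part of $S_\lambda(U \oplus U')$ which is linear in $U'$ equals
$U' \otimes \bigoplus_\mu S_\mu U$, where $\mu$ runs over the partitions obtained by removing one box from $\lambda$. It gives
$$
c(X_{n+1}) \geq c(X_n) \sum_\lambda \sum_\mu \dim S_\mu(k^{r_n}),
$$
where $\lambda$ runs over the nonconstant terms of $\rho_n$. So the coranks do not decrease. If they are bounded, then
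$r_n \to \infty$ and the double sum is eventually $1$. This forces $\rho_n(g) = g \oplus 1^{b_n}$ for large $n$, and the dual chain is split.

Assume now that $c(X_n) \to \infty$. For $n < m$ write $\rho_{n,m} = \sigma_{n,m} \oplus 1^b$, where $\sigma_{n,m}$ has no constant term. Let
$V'$ be the kernel of $V_m \to H^0(X_n, \cO^b)$, and put $Y_{n,m} = Gr(V'; r_m - b)$. Then $X_n \subset Y_{n,m} \subset X_m$ are Schur
embeddings of types $\sigma_{n,m}$ and $g \mapsto g \oplus 1^b$, and $c(Y_{n,m}) = c(X_m)$. For $l > m$ the Schur embedding
$Y_{n,m} \subset Y_{m,l}$ has type
$$
\tau_{n,m,l}(g) = \sigma_{m,l}(g \oplus 1^b).
$$
By the branching rule, if $\tau_{n,m,l}$ has a constant term then it also has a linear term.

Suppose that for all large $n$ and all $m > n$ there is an $l$ for which $\tau_{n,m,l}$ has no linear term. Then we can choose inductively
$n_1 < n_2 < \ldots$ so that the chain $Y_{n_1, n_2} \subset Y_{n_2, n_3} \subset \ldots$ is purely twisted. Otherwise there are pairs $(n,m)$,
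with $n$ arbitrarily large, such that the type of $Y_{n,m} \subset X_l$ has a linear term for all $l > m$. For $n' \geq m$ the types of
$Y_{n,m} \subset Y_{n',m'}$ and $Y_{n,m} \subset X_{m'}$ differ only by constant terms. Hence a sequence of such pairs gives a split chain.
\epf

\section{Morphisms between limits of tensor chains}
Let $X$ and $X'$ be limits of tensor chains. We call a morphism $\alpha : X \to X'$ {\it tensorial} if, for every $n$, the restriction
$X_n \to X'_j$ has a type for some $j$, and hence for all larger $j$.

\begin{proposition} \label{rig1}
Assume that the chain of $X$ is purely twisted and that $c(X_n) \geq 2$ for large $n$. Then every morphism $\alpha$ from $X$ to the limit $X'$
of a tensor chain is tensorial.
\end{proposition}

\pf
Fix $n$ with $c(X_n) \geq 2$, and fix $j$ with $\alpha(X_n) \subset X'_j$. Let $\cP'_l$ be the tautological principal $L'_l$--bundle on $X'_l$, and let
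$\cP$ be the pullback of $\cP'_j$ to $X_n$. The kernels of the differentials $\gl'_j \to \gl'_l$ increase with $l$, so they are constant for
$l \geq l_0$. Let $\gh$ be the quotient of $\gl'_j$ by this kernel, and let $\gh(\cP)$ be the associated bundle on $X_n$. Since $L'_j$ is reductive,
$\gh$ is a direct summand of the $L'_j$--module $\gl'_l$ for every $l \geq l_0$.

The bundle $\cA_{X_m}|_{X_n}$ comes from a module whose terms have degree at least $2^{m-n}$. By Proposition \ref{van} (ii) we can choose $m$ with
\begin{equation} \label{ext0}
\Ext^1(\cA_{X_m}|_{X_n}, \gh(\cP)) = 0.
\end{equation}
Next choose $l \geq l_0$ with $\alpha(X_m) \subset X'_l$, and let $\widetilde\cP$ be the pullback of $\cP'_l$ to $X_m$. Its restriction to $X_n$ is obtained
from $\cP$ by extension of the structure group. Restrict $\at(\widetilde\cP)$ to $X_n$ and apply the projection $\gl'_l \to \gh$. We obtain a class in
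$\Ext^1(T_{X_m}|_{X_n}, \gh(\cP))$. By functoriality, its pullback to $T_{X_n}$ is the image $e$ of $\at(\cP)$ in $\Ext^1(T_{X_n}, \gh(\cP))$.
The square
$$
\begin{array}{ccc}
\cA_{X_n} & \to & \cA_{X_m}|_{X_n} \\
\downarrow & & \downarrow \\
T_{X_n} & \to & T_{X_m}|_{X_n}
\end{array}
$$
commutes, so (\ref{ext0}) shows that $e$ pulls back to zero on $\cA_{X_n}$.

The Atiyah classes of the pullbacks to $X_n$ of the tautological bundles of $X'_{l_0}$ are images of $e$ under maps induced by
$\gh \subset \gl'_{l_0}$. By Proposition \ref{crit} (i) these pullbacks are tensor bundles.
\epf

For split chains the vanishing (\ref{ext0}) is not available, and we use Proposition \ref{crit} (ii) instead.

\begin{proposition} \label{rig2}
Let $X'$ be the limit of a split chain.
\newline
{\rm (i)} $X'$ is not isomorphic to any ind--variety $X$ as in Proposition \ref{rig1}.
\newline
{\rm (ii)} Let $X$ also be the limit of a split chain, and let $\alpha : X \to X'$ be an isomorphism. Then either $\alpha$ and $\alpha^{-1}$ are
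tensorial, or both chains are diagonal from some point on and $\alpha$ and $\alpha^{-1}$ become tensorial when the chain of $X'$ is replaced by its dual.
\end{proposition}

\pf
Say that an embedding $Y \subset Y'$ {\it splits} if $T_Y \to T_{Y'}|_Y$ has a retraction. If $Y \subset Y' \subset Y''$ and $Y \subset Y''$ splits, then so
does $Y \subset Y'$.

A Schur embedding of Grassmannians whose type has a linear term splits. Indeed, in this case the surjection $V' \otimes \cO \to E'|_Y$ has $V \otimes \cO \to E$ as a
direct summand, and the projection $(E' \otimes K'^*)|_Y \to E \otimes K^*$ is a retraction. Conversely, let $c(Y) \geq 2$ and assume that an embedding of
Grassmannians $Y \subset Y'$ of type $\theta$ splits. We claim that $\theta$ has a linear term. A retraction gives a map $p : \cA_{Y'}|_Y \to T_Y$ which is nonzero
on the image of $\cA_Y$. Since tensor bundles have no $H^1$, (\ref{euler}) shows that $p$ lifts to a map $V'^* \otimes \theta(E) \to V^* \otimes E$. So $p$ kills all terms
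of degree at least two. The image of $\cA_Y$ has no component in the constant terms, because the corresponding components of the lift $W^\circ \to W'^\circ$ are
constant. The claim follows.

In both parts of the proposition we identify $X$ with $X'$ by means of an isomorphism. If $X_n \subset X'_j \subset X_m$, then $X'_j \subset X_m$ splits, since $X_m$ lies in some
$X'_l$. Thus
\begin{equation} \label{summand}
(E'_j \otimes K'^*_j)|_{X_n} \text{ is a direct summand of } T_{X_m}|_{X_n}.
\end{equation}
In the situation of (i) this gives a nonzero map from $\cA_{X_m}|_{X_n}$ to a fixed bundle for all large $m$, contradicting Proposition \ref{van} (ii).

We turn to (ii), and assume that all coranks are at least $3$. Suppose first that $\alpha$ is tensorial. Given $i$, choose $X'_i \subset X_n \subset X'_j$ so that the second
embedding has a type. This embedding splits, so its type has a linear term. Hence $E_n|_{X'_i}$ is a direct summand of the tensor bundle $E'_j|_{X'_i}$, and $\alpha^{-1}$ is
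tensorial. Note that this argument does not use the coranks of $X'$.

Suppose now that $\alpha$ is not tensorial. Then, for all large $m$ and all $l$ with $X_m \subset X'_l$, the bundle $E'_l|_{X_m}$ is not a tensor bundle. By (\ref{summand}),
(\ref{euler}) and Proposition \ref{crit} (ii),
\begin{equation} \label{swap}
K'^*_l|_{X_m} \cong \theta_{m,l}(E_m)
\end{equation}
for a polynomial module $\theta_{m,l}$. Fix a line $C \subset X'_1$. Its inclusion is a Schur morphism, so $V'_l \to H^0(C, E'_l)$ is surjective. Hence $H^1(C, K'_l) = 0$, and all
line bundle summands of $K'^*_l|_C$ have degree at most one.

For large $m$ write $E_m|_C = \bigoplus \cO(a_i)$ with $a_1 \geq a_2 \geq \ldots \geq 0$. The sum $\sum a_i$ does not decrease with $m$. If it is always $1$, then
$\det \rho_m = \det$, so the linear term of $\rho_m$ is its only nonconstant term. Otherwise $\sum a_i \geq 2$ for large $m$. A term $S_\lambda$ of $\theta_{m,l}$ with
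$|\lambda| \geq 2$ would then contribute to $K'^*_l|_C$ a summand of degree $\sum \lambda_i a_i \geq 2$. So $\theta_{m,l}$ has only constant and linear terms, and at least one of them is linear.
Consequently $\rho_m$ is a direct summand of $\theta_{m+1,l} \circ \rho_m \cong \theta_{m,l}$. In both cases the chain of $X$ is diagonal from some point on.

By the first case, with the roles of $X$ and $X'$ exchanged, $\alpha^{-1}$ is not tensorial either. So the chain of $X'$ is also diagonal from some point on. By (\ref{swap}), $\alpha$
is tensorial for the dual chain of $X'$, and the first case shows that so is $\alpha^{-1}$.
\epf

\section{Extension of embeddings}
In this section we show that, under an ampleness condition, neither the choice of linear systems nor the presence of a bilinear form affects the limit. The first step is a
relative version of the classical argument by general projection.

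\begin{proposition} \label{extend}
Let $A$ be a closed subscheme of a multigrassmannian $Z$. There is an integer $a$ with the following property. Let $Y'$ be a multigrassmannian with $c(Y') > 2 \dim Z$, and let
$\theta : M_Z \to M_{Y'}$ be divisible by $\delta^a$. Then every embedding $f : A \to Y'$ with $f^* E'_j \cong \theta_j(E)|_A$ for all $j$ extends to an embedding $Z \to Y'$ of
type $\theta$.
\end{proposition}

\pf
Let $I$ be the ideal sheaf of $A$. Choose $a$ as in Proposition \ref{van} (i) for $\cF = I$, and so large that $I(a-1)$ is globally generated. Put $F_j = \theta_j(E)$ and $c = c(Y')$.
Since $H^1(I \otimes F_j) = 0$, the maps $V'_j \to H^0(A, F_j)$ which define $f$ lift to maps $u_j : V'_j \to H^0(Z, F_j)$. The tuples $u = (u_j)$ of lifts form an affine space $\Sigma$
over $\bigoplus \Hom(V'_j, H^0(I \otimes F_j))$. The sheaf $I \otimes F_j$ is the tensor product of a globally generated sheaf with the very ample bundle $\cO(1)$. Hence, for every subscheme
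$\xi \subset Z$ of length at most two,
\begin{equation} \label{onto}
H^0(I \otimes F_j) \to I \cdot (F_j|_\xi) \quad \text{is surjective.}
\end{equation}

At a point $z \notin A$ the value $u_j(z) \in \Hom(V'_j, F_j|_z)$ is therefore arbitrary, and it fails to be surjective in codimension greater than $c$. As $c > \dim Z$, every $u$ in a
dense open subset $\Sigma^\circ \subset \Sigma$ defines a morphism $f_u : Z \to Y'$ of type $\theta$ which extends $f$.

Let $\xi \not\subset A$ have length two. Then $I \cO_\xi$ contains a one dimensional ideal $\ga$, which is the ideal of a point $z \in \xi$. If $f_u|_\xi$ is not an embedding, it factors through
a reduced point. In that case the sections $u_1(v)$, for $v \in \ker u_1(z)$, vanish on $\xi$. By (\ref{onto}) we may change $u_1|_\xi$ by an arbitrary element of
$\Hom(V'_1, \ga F_1|_\xi)$, and this does not change $u_1(z)$. Since $\dim \ker u_1(z) \geq c$, the $u$ for which $f_u|_\xi$ is not an embedding form a set of codimension at least $c$ in
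$\Sigma^\circ$. The subschemes of length two form a variety of dimension $2 \dim Z < c$. So, for general $u$, the morphism $f_u$ is an embedding on all of them, and hence is an embedding.
\epf

A {\it classical Grassmannian} is either $Gr(V; r)$ or an isotropic Grassmannian. By the latter we mean the subvariety of $Gr(V; r)$, with $\dim V > 2r$, which consists of the quotients in
which a fixed nondegenerate symmetric or skew--symmetric tensor $\omega \in V \otimes V$ vanishes. Equivalently, it is the variety of $r$--dimensional isotropic subspaces of $V^*$.

\begin{proposition} \label{same}
Let $X'$ be the limit of an ample chain with types $\rho_n$. Then $X \cong X'$ in each of the following cases.
\newline
{\rm (i)} $X$ is the limit of a tensor chain with the same types $\rho_n$.
\newline
{\rm (ii)} The $X'_n$ are Grassmannians, and $X$ is the limit of a chain of classical Grassmannians such that $E_{n+1}|_{X_n} \cong \rho_n(E_n)$ and the maps $V_m \to H^0(X_n, E_m)$ are
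surjective for all $n < m$.
\end{proposition}

\pf
(i) In both chains the coranks tend to infinity. Proposition \ref{extend}, with $A$ empty, gives an embedding $X_1 \to X'_j$ of type $\rho_{1,j}$. Given an embedding $X_n \to X'_j$ of type
$\rho_{n,j}$, apply Proposition \ref{extend} to $A = X_n \subset Z = X'_j$. For large $m$ the inclusion $X_n \subset X_m$ extends to an embedding $X'_j \to X_m$ of type $\rho_{j,m}$. Exchanging
the two chains and continuing, we obtain a diagram (\ref{zig}).

(ii) By (i) we may assume that all $X_n$ are isotropic. We proceed as before. The steps from $X$ to $X'$ are again provided by Proposition \ref{extend}, applied to $Z = Gr(V_m; r_m) \supset X_m$.
For a step in the other direction we are given an embedding $A = X_n \subset Z = X'_j$ with $E'_j|_A \cong E_j|_A$. Put $F = \rho_{j,m}(E'_j)$. For some large $m$ we must extend the inclusion
$A \subset X_m$ to an embedding $Z \to X_m$ which pulls $E_m$ back to $F$.

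We first show that, for large $m$,
\begin{equation} \label{room}
\dim V_m \geq 2 h^0(Z, F).
\end{equation}
For any fixed closed subvariety $Y \subset X_p$ the map $V_m \to H^0(Y, E_m)$ is surjective for large $m$. This follows from the hypothesis and from Proposition \ref{van} (i) on $Gr(V_p; r_p)$.
Taking for $Y$ a smooth rational curve in $X_1$, we see that $\dim V_m / r_m \to \infty$. So, for large $p$, a maximal isotropic subspace of $V_p^*$ defines an ordinary Grassmannian $Y \subset X_p$ of
rank $r_p$ with $c(Y) > \dim Z$. Now (\ref{room}) follows from Proposition \ref{van} (iii).

Let $\Delta \subset Z \times Z$ be the diagonal. By Proposition \ref{van} (i), applied on $Z$ and on $Z \times Z$, we may also assume that the restriction maps
$$
H^0(Z, F) \to H^0(A, F), \qquad H^0(Z, F)^{\otimes 2} \to H^0(\Delta \cup (A \times A), F \boxtimes F)
$$
are surjective. Let $v : V_m \to H^0(A, F)$ be the given surjection. The section $\beta = (v \otimes v)(\omega_m)$ on $A \times A$ vanishes on the diagonal of $A$, which is the
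scheme--theoretic intersection of $A \times A$ with $\Delta$. So $\beta$ glues with the zero section on $\Delta$, and lifts to a tensor $\tilde\beta \in H^0(Z, F)^{\otimes 2}$ which vanishes on
$\Delta$. By averaging we may assume that $\tilde\beta$ has the same symmetry as $\omega_m$.

View $\tilde\beta$ as a bilinear form on $U = H^0(Z, F)^*$. The space $U$ embeds isometrically in the hyperbolic space $U \oplus U^*$, and hence in $V_m^*$ by (\ref{room}). By Witt's extension
theorem we can choose this embedding to agree with $v^*$ on the subspace $H^0(A, F)^* \subset U$. Its transpose is a surjection $V_m \to H^0(Z, F)$ which lifts $v$ and sends $\omega_m$ to $\tilde\beta$.
It defines a Schur embedding $Z \to Gr(V_m; r_m)$ extending the inclusion of $A$. The image lies in $X_m$ because $\tilde\beta|_\Delta = 0$.
\epf

\section{The classification theorem}
We can now prove the main result. By Proposition \ref{dich} (ii) it covers all infinite dimensional limits of Schur chains of Grassmannians.

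\begin{theorem} \label{th1}
Let $X$ and $X'$ be limits of tensor chains with structure monoids $M$ and $M'$.
\newline
{\rm (i)} Assume that each of the two chains is an ample chain or a purely twisted Schur chain. Then $X \cong X'$ if and only if $M \cong M'$.
\newline
{\rm (ii)} Assume that both chains are split. Then $X \cong X'$ if and only if $M$ and $M'$ have an admissible intertwining, or both chains are diagonal from some point on and this holds after
one of them is replaced by its dual.
\newline
{\rm (iii)} An ind--variety as in {\rm (i)} is never isomorphic to an ind--variety as in {\rm (ii)}.
\end{theorem}

\pf
Part (iii) follows from Propositions \ref{dich} (i) and \ref{rig2} (i). By Proposition \ref{same} (i) an ample chain may be replaced by a Schur chain with the same types. So we assume that both
chains are Schur chains.

Let $\alpha : X \to X'$ be an isomorphism, and identify $X$ with $X'$. By Propositions \ref{rig1} and \ref{rig2} we may assume that $\alpha$ and $\alpha^{-1}$ are tensorial, after passing to a dual
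chain in case (ii) if necessary. Given $n$, choose $X_n \subset X'_j \subset X_m \subset X'_l$ so that the last embedding has a type. Let $Gr(V'; r')$ be a factor of $X'_l$, with tautological bundle $E'$.
By Proposition \ref{schur} (iii) the map $H^0(X_m, E') \to H^0(X_n, E')$ is surjective. It factors through $H^0(X'_j, E')$, onto which $V'$ surjects. So $X_n \subset X'_l$ is a Schur embedding.
By symmetry we obtain a diagram (\ref{zig}) which consists of Schur embeddings. Their types are admissible, and they satisfy the relations of (\ref{inter}) up to conjugation. Conjugating the second
arrow, then the third, and so on, we obtain an admissible intertwining. This proves the direct implications in (i) and (ii).

Conversely, let an admissible intertwining be given. Choose Schur morphisms of the corresponding types. The composition of two consecutive ones is a Schur morphism of the same type as the given inclusion.
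By Proposition \ref{schur} (i) the two coincide after the second morphism is composed with an automorphism of its target. Making these corrections one after another, we obtain a diagram (\ref{zig}).

It remains to show that in case (i) the existence of an intertwining implies the existence of an admissible one. Let $\theta : M_n \to M'_j$ be any homomorphism, and choose $p \geq j$ with $c(X'_p) > \dim X_n$. The degrees of the
terms of $\rho'_{p,l}$ tend to infinity with $l$. So, for large $l$ and every factor $Gr(V'_{l,i}; r'_{l,i})$ of $X'_l$, Proposition \ref{van} (iii) gives
$$
h^0\big(X_n, (\rho'_{j,l} \circ \theta)_i(E)\big) \leq h^0(X'_p, E'_{l,i}) \leq \dim V'_{l,i}.
$$
Thus $\rho'_{j,l} \circ \theta$ is admissible. The same holds with the two chains exchanged. Grouping the arrows of (\ref{inter}) into sufficiently long blocks of odd length, we obtain an admissible intertwining.
\epf

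For Schur chains the proof also describes the isomorphisms. Apart from duality, every isomorphism is a limit of Schur embeddings. Two isomorphisms with the same types agree on each $X_n$ up to an
element of $\inj G_{X'_j}$.

\medskip
\noindent
{\bf Example 2.}

\noindent
(i) The limit of the chain $Gr(V; r) \subset Gr(S^2 V; \binom{r+1}{2}) \subset \ldots$, obtained by iterating the symmetric square, does not depend on $\dim V > r$. It does not change if the ambient spaces are
enlarged arbitrarily at each step. In particular it is isomorphic to the last example of \cite[Section 4]{DoP}, in which $S^2 V$ is enlarged to $V \otimes V$.

\noindent
(ii) The limit of any ample chain is isomorphic to the limit $G/P$ of an ample Schur chain, even when none of the original embeddings is equivariant. Let $f, f' : A \to X_n \subset G/P$ be two embeddings of a
projective scheme which give isomorphic pullbacks of each tautological bundle. By Proposition \ref{van} (i), for large $m$ both embeddings $A \to X_m$ are given by surjections onto the same spaces of sections.
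Hence $f' = g \circ f$ for some $g \in G$. In particular, $G$ acts $t$--transitively on $G/P$ for every $t$.

\section{Projective spaces and Grassmannians of bounded rank}
In this section we make the invariant explicit in two cases. In both, the embeddings need not be assumed to have a type.

For a limit $X$ of projective varieties put $D(X) = \inj N_1(X_n)$, where $N_1$ is the group of integral $1$--cycles modulo numerical equivalence. We order $D(X)$ by the classes of effective cycles. By (\ref{zig})
it depends only on the ind--variety $X$. If $X_n$ is a product of $s_n$ projective spaces, then $N_1(X_n) = \Z^{s_n}$ with its usual order, and the transition maps are the matrices of multidegrees.
A direct limit of a sequence of groups $\Z^{s_n}$ under nonnegative matrices is called a {\it dimension group}, see \cite{E}. A nonzero dimension group is {\it simple} if, for any two nonzero positive elements $u$ and $e$,
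there is an integer $t$ with $e \leq t u$.

\begin{theorem} \label{th2} $\phantom{x}$
\newline
{\rm (i)} Consider the infinite dimensional limits $X$ of products of projective spaces, under arbitrary embeddings, for which $D(X)$ is simple. The map $X \mapsto D(X)$ is a bijection from their
isomorphism classes onto the isomorphism classes of simple dimension groups.
\newline
{\rm (ii)} Under this bijection the infinite dimensional limits of projective spaces correspond to the nonzero subgroups of $\Q$. For $k = \C$, two such limits are isomorphic as ind--varieties if and only if they are
homotopy equivalent in the direct limit of the classical topologies.
\end{theorem}

\pf
(i) Any dimension group is a limit of matrices without zero columns, as one sees by deleting the basis vectors which vanish in the limit. By Proposition \ref{schur} it therefore has the form $D(X)$ with $X$
infinite dimensional.

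Now let $D(X)$ be simple. Fix a line $C \subset X_1$, with class $u$. Let $Y_m \subset X_m$ be the subvariety through $C$ which is the product of those factors onto which $C$ projects nontrivially. Let $e$ be a basis
vector of $N_1(X_n)$. By simplicity, for some $t$ and all large $m$, we have $e \leq tu$ and $u \leq te$ in $N_1(X_m)$. So the images of $e$ and $u$ have the same support. This means that, for large $m$,
$X_n \subset Y_m$ and all multidegrees of this embedding are positive. Replacing the chain by a subsequence of the $Y_m$, we may assume that all matrices have positive entries.

If from some point on all matrices equal the $1 \times 1$ matrix $(1)$, then $X$ is the usual projective ind--space $\P^\infty$, and $D(X) = \Z$. Otherwise, after passing to a subsequence, all entries are at least $2$.
Then the chain is ample. Moreover $D(X) \not\cong \Z$, since every nonzero positive element is a sum of two such elements. As the groups $\Z^{s_n}$ and their positive cones are finitely generated, an order isomorphism
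$D(X) \cong D(X')$ gives an intertwining of the two systems by nonnegative integer matrices. The corresponding monomial maps intertwine the structure monoids, and Theorem \ref{th1} (i) gives $X \cong X'$.

(ii) The limits of copies of $\Z$ under multiplication by positive integers are exactly the nonzero subgroups of $\Q$. Any isomorphism between two of them preserves or reverses the order. Finally, $D(X) = H_2(X, \Z)$ for $k = \C$.
\epf

\noindent
{\bf Example 3.}
Let $\cL$ be a line bundle with $h^0(\cL) \geq 2$ on an irreducible projective variety. The effective $\Q$--divisors in the class of $\cL$ form the limit of the linear systems $|\cL^{\otimes n!}|$, where the
$n$--th embedding multiplies a divisor by $n+1$. This embedding has degree $n+1$, so $D = \Q$. Thus all such $\Q$--linear systems, on all varieties, are isomorphic to one another.

\medskip
We turn to Grassmannians of bounded rank. Let $r \geq 1$, and let $\bd = (d_1, d_2, \ldots)$ be a sequence of integers greater than $1$ and congruent to $1$ modulo $r$. Denote by $\bGr(r, \bd)$ the limit of a chain
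of Grassmannians of rank $r$ with types
$$
\rho_n(g) = \det(g)^{(d_n - 1)/r} \, g.
$$
The $n$--th embedding has degree $d_n$, and by Theorem \ref{th1} the limit depends only on $r$ and $\bd$. We regard $\prod d_n$ as a supernatural number, i.e. as a formal product of primes with exponents in
$\{0, 1, \ldots, \infty\}$.

A chain of classical Grassmannians $X_n = G_n/P_n$, where each $G_n$ is a special linear, spin or symplectic group, is {\it equivariant} if its embeddings are induced by homomorphisms $G_n \to G_{n+1}$. The limits
which are not twisted are treated in \cite{PT2}.

\begin{theorem} \label{th3} $\phantom{x}$
\newline
{\rm (i)} Every twisted limit of an equivariant chain of classical Grassmannians of bounded rank is isomorphic to some $\bGr(r, \bd)$.
\newline
{\rm (ii)} $\bGr(r, \bd) \cong \bGr(r', \bd')$ if and only if $r = r'$ and $a \prod d_n = a' \prod d'_n$ for some positive integers $a$ and $a'$, each congruent to $1$ or $-1$ modulo $r$.
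\end{theorem}

\pf
An $r$--dimensional polynomial $GL(r)$--module is either a direct sum of powers of the determinant, or has the form
\begin{equation} \label{small}
g \mapsto \det(g)^b g \quad (b \geq 0), \qquad \text{or} \qquad g \mapsto \det(g)^b \, {}^t g^{-1} \quad (b \geq 1).
\end{equation}
The determinants of the modules (\ref{small}) are $\det^e$ with $e = br + 1$ and $e = br - 1$ respectively.

(i) Among all equivariant chains of constant rank with the given limit $X$, choose one whose rank $r$ is minimal. It is twisted, since $D(X) \not\cong \Z$. We may assume that all $\dim V_n$ are large compared with $r$.
The kernel of $P_n \to GL(r)$ is generated, as a normal subgroup, by the large simple factor of a Levi subgroup. This factor has no nontrivial module of dimension $r$. Hence
$E_{n+1}|_{X_n} \cong \rho_n(E_n)$, as homogeneous bundles, for an $r$--dimensional $GL(r)$--module $\rho_n$. By the Borel--Weil theorem for $G_n$ the module $\rho_n$ is polynomial, and the proof of
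Proposition \ref{schur} (iii) shows that all maps $V_m \to H^0(X_n, E_m)$ are surjective.

Suppose that $\rho_n$ has a constant term. Then $r \geq 2$, and the subspaces of $V_{n+1}^*$ which correspond to the points of $X_n$ contain a common nonzero $G_n$--fixed vector $v$. The points of $X_{n+1}$ which contain $v$
form a classical Grassmannian of rank $r - 1$. It is homogeneous under any Levi subgroup of the stabilizer of $v$, and one such subgroup contains the image of $G_n$. By the minimality of $r$, this happens for
only finitely many $n$. So we may assume that there are no constant terms.

Assume that $r = 1$, or that infinitely many $\rho_n$ are trivial on $SL(r)$. After passing to a subsequence, each $\rho_n$ is a direct sum of positive powers of the determinant, with no linear term. Write $\det \rho_n = \det^{d_n}$.
Since $\rho_n$ factors through $\det : \Mat(r) \to \Mat(1)$, the system $(\rho_n)$ is intertwined with the structure monoid of $\bGr(1, \bd)$. By Proposition \ref{same} (ii) and Theorem \ref{th1}, $X \cong \bGr(1, \bd)$.

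Otherwise almost all $\rho_n$ have the form (\ref{small}). A composition containing an even number of maps of the second form has the first form. After passing to a subsequence, all $\rho_n$ therefore have the first form, with
$b \geq 1$ because the chain is twisted. By Proposition \ref{same} (ii), $X \cong \bGr(r, \bd)$.

(ii) Assume that the structure monoids are intertwined. If $r \geq 2$, the arrows which leave $\Mat(r)$ are nontrivial on $SL(r)$, so $r' \geq r$. By symmetry $r = r'$, and all arrows are conjugate to maps of the form (\ref{small}).
Let the first arrow have determinant $\det^e$. Taking determinants in (\ref{inter}), we get
$\prod_{n \geq n_1} d_n = e \prod_{j \geq j_1} d'_j$. This is the required relation, with $a = \prod_{j < j_1} d'_j$ and $a' = e \prod_{n < n_1} d_n$.

Conversely, assume that the relation holds. Put $A_n = a d_1 \cdots d_{n-1}$ and $A'_j = a' d'_1 \cdots d'_{j-1}$. We can choose increasing indices so that each of the numbers $A_{n_1}, A'_{j_1}, A_{n_2}, \ldots$ divides the next.
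The successive quotients $e$ are all congruent to $1$, or all congruent to $-1$, modulo $r$. Accordingly, take maps of the first or of the second form (\ref{small}) with determinants $\det^e$. They form an intertwining, and
Theorem \ref{th1} applies.
\epf

For $r > 1$ the rank and the group $D(X)$ need not determine $X$. Take $r = 5$, and let $\mathbf{s}$ be the product of all primes congruent to $2$ modulo $5$. Grouping these primes in fours, we can write
$\mathbf{s} = \prod d_n$ and $\mathbf{s}/2 = \prod d'_n$ with all $d_n$ and $d'_n$ congruent to $1$ modulo $5$. The ind--varieties $\bGr(5, \bd)$ and $\bGr(5, \bd')$ have isomorphic groups $D$. They are not isomorphic,
because the relation in Theorem \ref{th3} (ii) would force $a' = 2a$.

\end{document}
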